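\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[hmargin=1.2in,vmargin=1.4in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Multiresolution expansions and point values]{Multiresolution expansions of distributions: Necessary and sufficient conditions for pointwise convergence}
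\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every dimension and every order $0\leq r\leq\infty$, we determine all multiresolution analyses whose expansions converge to the distributional point values of order at most $r$. No smoothness or decay is assumed a priori. When our condition fails, there is a counterexample at almost every point. This gives the optimal form of a theorem of Kostadinova and Vindas. It also shows that, in one variable or for real multiresolution analyses, the Kelly--Kon--Raphael condition for convergence at Lebesgue points is necessary. Finally, we characterize the point values of tempered distributions by their multiresolution expansions.
\end{abstract}

\maketitle

\section{Introduction}

This article determines exactly which multiresolution analyses (MRA) recover the point values of functions and distributions. Throughout, $\{V_j\}_{j\in\Z}$ is an MRA of $L^2(\R^n)$ and $q_j$ is the orthogonal projection onto $V_j$.

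Kelly, Kon, and Raphael \cite{KKR} proved that the expansion $\{q_jf\}$ of $f\in L^p$ converges on the Lebesgue set of $f$ if the scaling function has a bounded, integrable, radially decreasing majorant. Zayed \cite{Zayed} showed that without integrability, convergence may fail even at points of continuity.

Lebesgue points are the case of order $0$ of the distributional point values of \L ojasiewicz \cite{Loj}. Convergence to such values was established in one variable by Walter \cite{Walter} and by Sohn and Pahk \cite{SP}. The strongest result that we know of is due to Kostadinova and Vindas \cite[Thms.~1.1 and 4.4]{KV}. They showed that if there is a scaling function in $\cS(\R^n)$, then $(q_jf)(x_0)\to f(x_0)$ whenever $f\in\cS'(\R^n)$ has a point value at $x_0$. They obtained the same conclusion for distributions and point values of order $\leq r$ if the MRA is \emph{$r$-regular}, that is, if it has a $C^r$ scaling function whose derivatives up to order $r$ decrease rapidly. Later work has dealt with convergence in Gelfand--Shilov spaces \cite{PRTV} and with the size of divergence sets \cite{Bayart,EJ}.

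These pointwise convergence theorems give sufficient conditions. Our first goal is a condition that is also necessary.

\begin{definition}\label{def}
For $r\in\N=\{0,1,\dots\}$, let $\cB^r$ be the space of all $g\in W^{r,\infty}(\R^n)$ such that
\[
\int_0^\infty t^{n+r-1}\max_{|\alpha|\leq r}\,\esssup_{|x|\geq t}|\partial^\alpha g(x)|\,dt<\infty,
\]
and let $\cB^\infty=\bigcap_r\cB^r=\cS(\R^n)$. For $r\in\N\cup\{\infty\}$, an MRA is \emph{$r$-admissible} if there are finitely many \emph{generators} $\phi_1,\dots,\phi_N\in V_0\cap\cB^r$ whose integer translates form a Parseval frame of $V_0$.
\end{definition}

Every $r$-regular MRA is $r$-admissible. However, decay like $|x|^{-n-r}(\log|x|)^{-2}$ is already enough, and the derivatives of order $r$ need not be continuous. In the next theorem, a point value of order $\leq\infty$ means an arbitrary distributional point value.

\begin{theorem}\label{main}
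Let $r\in\N\cup\{\infty\}$ and consider an arbitrary MRA of $L^2(\R^n)$.
\begin{itemize}
\item[(a)] If the MRA is $r$-admissible, then
\[
\lim_{j\to\infty}(q_jf)(x_0)=f(x_0)
\]
for every $f\in L^p(\R^n)$, $1\leq p\leq\infty$, and every $x_0$ at which $f$ has a point value of order $\leq r$. The same holds for all $f\in\cS'(\R^n)$ if $r=\infty$, and for all compactly supported distributions of order $\leq r$ if the generators are of class $C^r$.
\item[(b)] If the MRA is not $r$-admissible, then for almost every $x_0\in\R^n$ there is a compactly supported $f\in\bigcap_{p<\infty}L^p(\R^n)$, smooth off $x_0$, which has the point value $0$ of order $\leq r$ at $x_0$ and satisfies
\[
\limsup_{j\to\infty}|(q_jf)(x_0)|=\infty.
\]
\end{itemize}
\end{theorem}

Theorem \ref{suff} is a more general version of (a). It gives nontangential convergence, allows growth at infinity, and contains both the tempered and the superexponential cases of \cite[Thm.~4.4]{KV}. Most of the work goes into (b). The function $f$ there depends on $x_0$, and ``almost every'' cannot be replaced by ``every'' in general (Example \ref{exevery}).

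In the usual situations one generator suffices, but frames cannot be avoided altogether.

\begin{theorem}\label{single}
Let $r\in\N\cup\{\infty\}$. Suppose that $n=1$ or that the MRA has a real-valued scaling function. Then it is $r$-admissible if and only if it has a scaling function in $\cB^r$. On the other hand, for each $n\geq2$ there is an $\infty$-admissible MRA that has no integrable scaling function.
\end{theorem}

Thus, in one variable or in the real case, convergence at all Lebesgue points holds if and only if some scaling function satisfies the Kelly--Kon--Raphael condition. Likewise, convergence to all distributional point values holds if and only if some scaling function lies in $\cS$. For complex MRA in several variables, the conclusion of \cite[Thm.~1.1]{KV} holds in a strictly larger class than the one considered there.

Our second goal is a converse with respect to the distribution.

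\begin{theorem}\label{char}
Let the MRA be $\infty$-admissible and let $f\in\cS'(\R^n)$. Then $f(x_0)=\gamma$ distributionally if and only if, for some $k\in\N$,
\begin{equation}\label{weighted}
\lim_{j\to\infty}\sup_{x\in\R^n}\frac{|(q_jf)(x)-\gamma|}{(1+2^j|x-x_0|)^k}=0.
\end{equation}
\end{theorem}

Unlike the criterion of \cite[Thm.~5.5]{KV}, this one contains no separate boundedness hypothesis on the dilates of $f$. It is in the spirit of the wavelet descriptions of pointwise scaling in \cite{Meyer2,SV}.

Several ideas used below have a history. The necessity of monotone majorants for the convergence of singular integrals at Lebesgue points goes back to Faddeev \cite{Faddeev}; see \cite{BLT,FW} for Fourier summability methods. For an MRA, a test of this kind only gives a majorant that varies with the point. It says too little near the diagonal of the kernel, and it gives too little decay for the derivatives of order less than $r$. We overcome these three difficulties by using that $q_0$ is an orthogonal projection. The construction of localized generators from localized projections appears in Lemari\'e-Rieusset's work \cite{LR} and in the theory of Wannier functions. From the latter we borrow the use of Parseval frames \cite{Kuchment} and the vanishing of the topological obstruction under conjugation symmetry \cite{Nenciu,Panati}. The example in Theorem \ref{single} is a smooth variant of the projective MRA of Packer and Rieffel \cite{PR}.

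Section \ref{prelim} collects facts about point values and spaces defined by radial majorants. Section \ref{mra} studies admissible MRA and proves Theorem \ref{single}. Theorem \ref{main} is proved in Section \ref{pv}, and Theorem \ref{char} in Section \ref{conv}.

\section{Preliminaries}\label{prelim}

We write $B(x,R)$ for open balls, $Q=[0,1)^n$, $\T^n=\R^n/2\pi\Z^n$, and
\[
A_k=\{y\in\R^n:2^{k-1}<|y|<2^{k+1}\},\qquad k\in\Z.
\]
We use $(f,g)=\langle f,\bar g\rangle$ and $\hat g(\xi)=\int g(x)e^{-ix\cdot\xi}dx$. Constants $C$ may change from line to line. For $f\in\cD'(\R^n)$ and $r\in\N$, put
\[
\|f\|_{r,R}=\sup\Big\{|\langle f,\varphi\rangle|:\varphi\in\cD(B(0,R)),\ \max_{|\alpha|\leq r}\|\partial^\alpha\varphi\|_\infty\leq1\Big\}.
\]

One says that $f(x_0)=\gamma$ \emph{distributionally} if $f(x_0+\varepsilon\,\cdot)\to\gamma$ in $\cD'$ as $\varepsilon\to0^+$. The point value is of \emph{order} $\leq r$ if $\|f(x_0+\varepsilon\,\cdot)-\gamma\|_{r,1}\to0$. Since
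\begin{equation}\label{scale}
\|f\|_{r,R}\leq R^{n+r}\|f(R\,\cdot)\|_{r,1},\qquad R\geq1,
\end{equation}
this is the notion of order used in \cite{KV,Loj}. Every point value has finite order, by the Banach--Steinhaus and Arzel\`a--Ascoli theorems. For $f\in L^1_{loc}$, having a point value of order $0$ means having a Lebesgue point.

For a measurable function $g$, let $g^*(t)=\esssup_{|x|\geq t}|g(x)|$. For $s\in\N$, let $Y_s$ be the Banach space with norm
\[
\|g\|_{Y_s}=g^*(0)+\int_0^\infty t^{n+s-1}g^*(t)\,dt.
\]
So $g\in\cB^r$ means that $\partial^\alpha g\in Y_r$ for $|\alpha|\leq r$. We have
\begin{align}
\|g(\cdot-z)\|_{Y_s}&\leq C(1+|z|)^{n+s}\|g\|_{Y_s},\label{transl}\\
\|g\|_{Y_s}&\leq C\Big(\|g\|_\infty+\sum_{k\geq0}2^{k(n+s)}\|g\|_{L^\infty(A_k)}\Big).\label{dyadic}
\end{align}
These follow from $(g(\cdot-z))^*(t)\leq g^*((t-|z|)_+)$ and $g^*(2^k)\leq\sum_{l\geq k}\|g\|_{L^\infty(A_l)}$, respectively. Each $g^*(t)$ is a supremum of $|\langle g,\psi\rangle|$ over countably many test functions. Hence Minkowski's inequality in $Y_s$ applies to integrals taken in the weak sense.

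For a periodic function $a(\xi)=\sum_{m\in\Z^n}a_me^{-im\cdot\xi}$, put $a^*(t)=\sup_{|m|\geq t}|a_m|$, and define the Banach space $\cA_s$ by the same formula as $Y_s$. This is a weighted version of Beurling's algebra $A^*$, cf.\ \cite{BLT}. Let $\cA_\infty=\bigcap_s\cA_s=C^\infty(\T^n)$. We set
\[
a(D)g=\sum_m a_mg(\cdot-m),\qquad
[g,h](\xi)=\sum_{k\in\Z^n}\hat g(\xi+2\pi k)\overline{\hat h(\xi+2\pi k)}.
\]
The Fourier transform of $a(D)g$ is $a\hat g$, and the $m$th coefficient of $[g,h]$ is $(g,h(\cdot-m))$. When $[g,h]$ has a continuous representative, we always use it.

\begin{lemma}\label{algebra}
Let $s\in\N$, $a,b\in\cA_s$, and $g,h\in Y_s$. Then $ab\in\cA_s$, $a(D)g\in Y_s$, and $[g,h]\in\cA_s$, and these three operations are bounded. If $F$ is holomorphic near $a(\T^n)$, then $F\circ a\in\cA_s$.
\end{lemma}

\begin{proof}
We have $\sum|a_m|\leq C\|a\|_{\cA_s}$ and $\|g\|_1+\sup_x\sum_m g^*(|x-m|)\leq C\|g\|_{Y_s}$. If $|u+v|\geq t$, then $|u|\geq t/2$ or $|v|\geq t/2$. Therefore
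\[
(a(D)g)^*(t)\leq C\big(a^*(t/2)\|g\|_{Y_s}+g^*(t/2)\|a\|_{\cA_s}\big),
\]
and the analogous bounds hold for $ab$ and $[g,h]$. This proves the first assertion.

In particular, $\cA_s$ is a Banach algebra under an equivalent norm. Trigonometric polynomials are dense in it by dominated convergence, and the norm of $e^{im\cdot\xi}$ grows polynomially in $m$. So every character is evaluation at a point of $\T^n$. The holomorphic functional calculus gives the last assertion.
\end{proof}

The next lemma shows that, once low frequencies are removed, lower order derivatives inherit the decay of the highest ones.

\begin{lemma}\label{taylor}
Let $r\in\N\cup\{\infty\}$, and let $\eta\in\cS$ satisfy $\hat\eta=1$ near $0$. If $\partial^\alpha g\in Y_{|\alpha|}$ for all $|\alpha|\leq r$, then $g-\eta*g\in\cB^r$.
\end{lemma}

\begin{proof}
We may assume $r<\infty$. If $|\beta|=r$, then $\eta*\partial^\beta g\in Y_r$ by \eqref{transl} and Minkowski's inequality. Now let $d=r-|\beta|\geq1$. The function $\eta$ has integral $1$ and all its other moments vanish. Taylor's formula therefore gives, almost everywhere,
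\[
(\eta*\partial^\beta g-\partial^\beta g)(x)
=\sum_{|\kappa|=d}\frac{d}{\kappa!}\int_0^1(1-t)^{d-1}\int\eta(z)(-z)^\kappa\partial^{\beta+\kappa}g(x-tz)\,dz\,dt.
\]
(The formula extends from smooth functions to $W^{r,\infty}$ by mollification.) The right-hand side is in $Y_r$, again by \eqref{transl} and Minkowski's inequality.
\end{proof}

\section{Admissible multiresolution analyses}\label{mra}

An MRA \cite{Meyer} is an increasing sequence of closed subspaces $V_j=\{g(2^j\cdot):g\in V_0\}$ of $L^2(\R^n)$, with trivial intersection and dense union, such that $V_0$ has an orthonormal basis $\{\phi(\cdot-m)\}_{m\in\Z^n}$. Any such $\phi$ is a \emph{scaling function}. We recall that
\[
[\phi,\phi]=1,\qquad V_0=\{b(D)\phi:b\in L^2(\T^n)\},\qquad\widehat{q_0h}=[h,\phi]\hat\phi.
\]

The periodic function $\sigma(x)=\sum_m|\phi(x-m)|^2$ has integral $1$ over $Q$. We choose a Borel representative of $\phi$ for which $\sigma$ is finite everywhere, and put
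\begin{equation}\label{kernel}
q_0(x,y)=\sum_m\phi(x-m)\overline{\phi(y-m)},\qquad K_x=\overline{q_0(x,\cdot)}.
\end{equation}
Then $K_x\in V_0$ and $\|K_x\|_2^2=\sigma(x)$. For $f\in L^2$, the pointwise values of the expansion are
\[
(q_jf)(x)=\int q_j(x,y)f(y)\,dy,\qquad q_j(x,y)=2^{jn}q_0(2^jx,2^jy).
\]
A \emph{version} of the kernel is obtained by changing $K_x$ for $x$ in a null set. Such a change affects the values $(q_jf)(x)$ only on a null set that is independent of $j$ and $f$. So Theorem \ref{main}(b) does not depend on the version. For part (a) we use the version in Proposition \ref{kerprop} below.

Let $\phi_i=b_i(D)\phi\in V_0\cap\cB^0$, $1\leq i\leq N$. For $h\in L^2$, the Fourier transform of $\sum_{i,m}(h,\phi_i(\cdot-m))\phi_i(\cdot-m)$ is $\sum_i[h,\phi_i]\hat\phi_i=\big(\sum_i|b_i|^2\big)\widehat{q_0h}$. Hence the translates of the $\phi_i$ form a Parseval frame of $V_0$ if and only if
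\begin{equation}\label{parseval}
\sum_i[\phi_i,\phi_i]=\sum_i|b_i|^2=1\quad\text{a.e.}
\end{equation}
In that case a version of the kernel is
\begin{equation}\label{framekernel}
q_0(x,y)=\sum_{i=1}^N\sum_m\phi_i(x-m)\overline{\phi_i(y-m)}.
\end{equation}

\begin{lemma}\label{local}
Let $r\in\N\cup\{\infty\}$. Suppose that for each $\xi_0\in\T^n$ there is $g\in V_0\cap\cB^r$ with $[g,g](\xi_0)>0$. Then the MRA is $r$-admissible. If one $g$ works for all $\xi_0$, there is a scaling function in $\cB^r$.
\end{lemma}

\begin{proof}
By compactness there are $g_1,\dots,g_N\in V_0\cap\cB^r$ with $\Lambda=\sum[g_i,g_i]>0$ on $\T^n$. By Lemma \ref{algebra}, $\Lambda^{-1/2}\in\cA_r$ and $\phi_i=\Lambda^{-1/2}(D)g_i\in V_0\cap\cB^r$. These functions satisfy \eqref{parseval}. If $N=1$, then $|b_1|=1$ a.e., so $\phi_1$ is a scaling function.
\end{proof}

\begin{proposition}\label{kerprop}
Let the MRA be $r$-admissible, $r\in\N$. There are a version of the kernel and a bounded nonincreasing function $H$ with $\int_0^\infty t^{n+r-1}H(t)\,dt<\infty$ such that, for every $x$,
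\begin{gather}
|\partial_y^\alpha q_0(x,y)|\leq H(|x-y|)\quad\text{for a.e. }y\text{ and all }|\alpha|\leq r,\label{major}\\
\int q_0(x,y)\,dy=1.\label{one}
\end{gather}
If the generators are continuous, as they are when $r\geq1$, this version is \eqref{framekernel}.
\end{proposition}

\begin{proof}
Let $\Phi=\max_{i,|\alpha|\leq r}(\partial^\alpha\phi_i)^*$. Split \eqref{framekernel} according to whether $|x-m|$ or $|y-m|$ is at least $|x-y|/2$. This gives \eqref{major} for a.e.\ $x$, with $H(t)=C\Phi(t/2)$.

Let $\tau(x)=\int q_0(x,y)\,dy$, a periodic function, and take $\psi\in\cD$ with $\psi=1$ on $Q$. For a.e.\ $x\in Q$,
\[
|(q_j\psi)(x)-\tau(2^jx)|\leq\int H(|y|)\,\|\psi(\cdot+2^{-j}y)-\psi\|_\infty\,dy\longrightarrow0.
\]
Since $q_j\psi\to\psi$ in $L^2$, we get $\int_Q|\tau-1|^2=\int_Q|\tau(2^jx)-1|^2dx\to0$. So \eqref{one} holds a.e.

For continuous generators, both statements hold for every $x$. Otherwise $r=0$. We then fix a point $x_*$ at which they hold, and set $q_0(x,x+\cdot)=q_0(x_*,x_*+\cdot)$ for the exceptional $x$.
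\end{proof}

Our band-limited examples rest on the following observation. Let $J=[-2\pi/3,2\pi/3]^n$, and suppose that $[\phi,\phi]=1$ and that $\hat\phi$ vanishes outside $2J$. Then $|\hat\phi|=1$ a.e.\ on $J$, and $\hat\phi=0$ a.e.\ on $J+2\pi k$ for $k\neq0$. So the closed span $V_0$ of the translates of $\phi$ contains every $L^2$ function with spectrum in $J$, and all its elements have spectrum in $2J$. It follows that $\phi$ is a scaling function of an MRA.

\begin{proof}[Proof of Theorem \ref{single}]
A scaling function in $\cB^r$ is a generator by itself. Conversely, let $\phi_1,\dots,\phi_N$ be generators. The matrix $G=([\phi_i,\phi_l])_{i,l}$ is continuous on $\T^n$ and equals $(b_i\bar b_l)_{i,l}$ a.e. By \eqref{parseval} it is everywhere an orthogonal projection of rank one. Its ranges form a complex line bundle $L$ over $\T^n$.

We claim that $L$ is trivial. Complex line bundles over $\T^n$ are classified by the first Chern class $c_1\in H^2(\T^n;\Z)$, which settles the case $n=1$. If there is a real scaling function, then $V_0$ is invariant under conjugation. The $2N$ functions $\operatorname{Re}\phi_i,\operatorname{Im}\phi_i$ again satisfy \eqref{parseval}, so we may assume that the generators are real. Then $G(-\xi)=\overline{G(\xi)}$. Thus $\iota^*L\cong\bar L$ for $\iota(\xi)=-\xi$, and $\iota^*c_1(L)=-c_1(L)$. But $\iota$ acts as the identity on the torsion-free group $H^2(\T^n;\Z)$. Hence $c_1(L)=0$.

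Approximating a nowhere vanishing section of $L$ uniformly, we find a vector $t=(t_i)$ of trigonometric polynomials with $Gt\neq0$ everywhere. The function $g=\sum\bar t_i(D)\phi_i\in V_0\cap\cB^r$ has $[g,g]=|Gt|^2>0$. Lemma \ref{local} now gives a scaling function in $\cB^r$.

For the last assertion let $n\geq2$. Take a smooth real function $\beta$ supported in $2J$ with $\sum_k\beta(\xi+2\pi k)^2=1$. Put
\[
e_1(\xi)=\exp\Big(i\xi_2\Big\lfloor\frac{\xi_1+\pi}{2\pi}\Big\rfloor\Big),\qquad
e_2(\xi)=\exp\Big(i\xi_2\Big\lfloor\frac{\xi_1}{2\pi}\Big\rfloor\Big),
\]
and consider the MRA with $\hat\phi=\beta e_1$. Choose smooth real $2\pi$-periodic functions $\chi_1,\chi_2$ of $\xi_1$ with $\chi_1^2+\chi_2^2=1$, vanishing near $\pi$ and near $0$, respectively. The functions $\hat\phi_i=\chi_i\beta e_i$ are smooth and compactly supported. Since $e_2/e_1$ is periodic, $\phi_1,\phi_2\in V_0$, and \eqref{parseval} holds. So the MRA is $\infty$-admissible.

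Suppose that it had an integrable scaling function. Then $b\beta e_1$ would be a.e.\ equal to a continuous function, for some periodic unimodular $b$. The function $u=be_1$ is periodic in $\xi_2,\dots,\xi_n$ and satisfies
\[
u(\xi_1+2\pi,\xi_2,\dots,\xi_n)=e^{i\xi_2}u(\xi).
\]
The translates of the open set $\{\beta\neq0\}$ by $2\pi\Z^n$ cover $\R^n$, so $u$ would have a continuous unimodular representative. The winding number of $\xi_2\mapsto u(\xi)$ would then be independent of $\xi_1$. However, it increases by $1$ when $\xi_1$ increases by $2\pi$, a contradiction.
\end{proof}

Two necessary conditions for $r$-admissibility are easy to test. The frame expansion shows that $V_0\subset W^{r,\infty}$, and \eqref{parseval} shows that $|\hat\phi|^2=\sum|\hat\phi_i|^2$ is a.e.\ equal to a $C^r$ function.

\begin{example}
An MRA with a compactly supported scaling function $\phi$ is $r$-admissible if and only if $\phi\in W^{r,\infty}$. The MRA of splines of degree $d$ on $\R$ is $d$-admissible, because the Battle--Lemari\'e scaling function and its first $d$ derivatives decay exponentially. It is neither $d$-regular nor $(d+1)$-admissible. By Theorem \ref{main}, the exact order of the point values that it recovers is $d$, whereas \cite{KV} gives $d-1$.
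\end{example}

\begin{example}
Decay alone can also limit the order. Let $n=1$ and $r\in\N$. Let $\vartheta$ be real, odd, smooth off $0$, equal to $\pi/4$ on $[\pi/3,\infty)$, and equal to $t^{r+1/2}$ for small $t>0$. Then
\[
\hat\phi(\xi)=\cos\big(\pi/4+\vartheta(|\xi|-\pi)\big)
\]
defines a band-limited scaling function. The only singularities of $\hat\phi$ are at $\pm\pi$, and they have order $r+1/2$. So $\phi$ and all its derivatives are $O(|x|^{-r-3/2})$, and $\phi\in\cB^r$. But $|\hat\phi(\pi+t)|^2=(1-\sin2\vartheta(t))/2$ is not of class $C^{r+1}$. This MRA is therefore $r$-admissible but not $(r+1)$-admissible. It is not even $0$-regular, since that would make $|\hat\phi|^2$ smooth.
\end{example}

\section{Pointwise convergence and divergence of multiresolution expansions}\label{pv}

We begin with sufficiency. Let the MRA be $r$-admissible, $r\in\N$, and let $H$ be as in Proposition \ref{kerprop}. We consider distributions $f$ that satisfy two conditions:
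\begin{itemize}
\item[(C1)] The generators are of class $C^r$, or $f=\sum_{|\alpha|\leq r}\partial^\alpha F_\alpha$ with $F_\alpha\in L^1_{loc}$.
\item[(C2)] There is a nondecreasing function $w\geq1$ such that $\|f\|_{r,R}\leq R^{n+r}w(R)$ for $R\geq1$, and $\int_1^\infty t^{n+r-1}w(at)H(t)\,dt<\infty$ for every $a\geq1$.
\end{itemize}
By monotonicity, (C2) implies
\begin{equation}\label{sum}
\sum_{k\geq0}2^{k(n+r)}w(a2^k)H(b2^k)<\infty,\qquad a\geq1,\ b>0.
\end{equation}

These conditions give a meaning to $q_jf$. Fix $\theta_0\in\cD(B(0,2))$ equal to $1$ near the closed unit ball, and let $\theta_k=\theta_0(2^{-k}\cdot)-\theta_0(2^{1-k}\cdot)\in\cD(A_k)$ for $k\geq1$. For $\varphi=\theta_kq_j(x,\cdot)$, condition (C1) allows us to define $\langle f,\varphi\rangle$ as the limit of the values of $f$ on mollifications of $\varphi$. This limit satisfies
\[
|\langle f,\varphi\rangle|\leq\|f\|_{r,2^{k+1}}\max_{|\alpha|\leq r}\|\partial^\alpha\varphi\|_\infty.
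\]
We set $(q_jf)(x)=\sum_{k\geq0}\langle f,\theta_kq_j(x,\cdot)\rangle$. The series converges absolutely by \eqref{major} and \eqref{sum}. The same estimate, applied to the difference of two cutoffs, shows that the sum does not change if the partition of unity is translated or dilated. For $L^p$ functions, and in the settings of \cite{KV}, this is the usual definition.

\begin{theorem}\label{suff}
Let the MRA be $r$-admissible, $r\in\N$, and let $f$ satisfy {\rm(C1)} and {\rm(C2)}. If $f(x_0)=\gamma$ distributionally of order $\leq r$, then
\[
\lim_{j\to\infty}(q_jf)(x_0+2^{-j}z)=\gamma,
\]
uniformly for $z$ in bounded sets.
\end{theorem}

\begin{proof}
By \eqref{one} we may assume $\gamma=0$, after multiplying $w$ by a constant. As in \cite{KV}, we rescale the kernel. For $j\geq0$ put $f_j=f(x_0+2^{-j}\cdot)$ and $\varphi_{j,z}(y)=q_0(2^jx_0+z,2^jx_0+y)$. Then
\[
(q_jf)(x_0+2^{-j}z)=\sum_{k\geq0}\langle f_j,\theta_k\varphi_{j,z}\rangle.
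\]
The function $\omega(\varepsilon)=\|f(x_0+\varepsilon\,\cdot)\|_{r,1}$ is bounded on $(0,1]$ and tends to $0$ with $\varepsilon$. Let $a=2+|x_0|$. By \eqref{scale} and (C2),
\[
\|f_j\|_{r,2^{k+1}}\leq
\begin{cases}
2^{(k+1)(n+r)}\omega(2^{k+1-j}),&k<j,\\
2^{j(n+r)}\|f\|_{r,a2^{k-j}}\leq(a2^k)^{n+r}w(a2^k),&k\geq j.
\end{cases}
\]
So $\|f_j\|_{r,2^{k+1}}=\epsilon_{j,k}2^{k(n+r)}w(a2^k)$, where the $\epsilon_{j,k}$ are bounded and $\epsilon_{j,k}\to0$ as $j\to\infty$ for each $k$. The derivatives of the $\theta_k$ are bounded uniformly in $k$. Hence \eqref{major} gives
\begin{equation}\label{master}
|(q_jf)(x_0+2^{-j}z)|\leq C\sum_{k\geq0}\epsilon_{j,k}2^{k(n+r)}w(a2^k)H\big((2^{k-1}-1-|z|)_+\big).
\end{equation}
The result follows from \eqref{sum} and dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}{\rm(a)}]
For $r<\infty$, apply Theorem \ref{suff} with a constant $w$. For $r=\infty$, choose a finite $s$ such that the point value has order $\leq s$ and $\|f\|_{s,R}$ grows at most polynomially in $R$. The function $H$ for the order $s$ decreases rapidly, so Theorem \ref{suff} applies with a polynomial $w$.
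\end{proof}

\begin{remark}
In the notation of \cite{KV}, the cases $f\in\cS'_r$ and $f\in\mathcal K'_{M,r}$ of \cite[Thm.~4.4]{KV} correspond to $w(R)=CR^l$ and $w(R)=Ce^{M(lR)}$. The proof above also works for a continuous parameter $j$.
\end{remark}

We turn to necessity. From now until the end of the proof of Theorem \ref{main}, the MRA is arbitrary and the kernel is \eqref{kernel}. The first step combines a gliding hump with the ergodicity of the doubling map.

\begin{proposition}\label{hump}
Let $r\in\N$. Either the conclusion of Theorem \ref{main}{\rm(b)} holds, or there is $C$ such that, for a.e.\ $x$, we have $K_x\in W^{r,\infty}_{loc}(\R^n\setminus\{x\})$ and
\begin{equation}\label{offdiag}
\sum_{k\in\Z}2^{k(n+|\alpha|)}\|\partial^\alpha K_x\|_{L^\infty(x+A_k)}\leq C,\qquad|\alpha|\leq r.
\end{equation}
\end{proposition}

\begin{proof}
For each $k\in\Z$, choose a countable $C^r$-dense subset $\mathcal V_k$ of $\{v\in\cD(A_k):\|v\|_1\leq1\}$. Let $\mathcal U$ be the countable set of all functions
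\[
u=\sum_{k\in I}2^{k(n+|\alpha|)}\partial^\alpha v_k,\qquad|\alpha|\leq r,\quad I\subset\Z\text{ finite},\quad v_k\in\mathcal V_k.
\]
The annulus $A_k$ meets $B(0,\varepsilon)$ only if $2^k<2\varepsilon$. Integration by parts therefore gives
\begin{equation}\label{ubound}
\|u(\varepsilon\,\cdot)\|_{r,1}\leq\sum_{2^k<2\varepsilon}(2^k/\varepsilon)^{n+|\alpha|}\leq2^{n+r+1},\qquad\varepsilon>0.
\end{equation}

The functions $T_u(x)=\int q_0(x,x+y)u(y)\,dy$ and $S=\sup_{u\in\mathcal U}|T_u|$ are measurable and $\Z^n$-periodic. Suppose that $S(x)\leq C$. By density, the bound $|T_u(x)|\leq C$ persists for all $v_k\in\cD(A_k)$ with $\|v_k\|_1\leq1$. We may choose these functions and their phases independently, so $L^1$--$L^\infty$ duality gives \eqref{offdiag} at $x$. Thus the second alternative holds if $S\in L^\infty$.

Suppose that $S\notin L^\infty$. Since $\mathcal U$ is countable, for each $\nu\geq1$ there is $u_\nu\in\mathcal U$ such that $E_\nu=\{|T_{u_\nu}|>\nu2^\nu\}$ has positive measure. The map $x\mapsto2x$ is ergodic on $\R^n/\Z^n$. So almost every $x_0$ has the property that, for each $\nu$, $2^jx_0\in E_\nu$ for infinitely many $j\geq0$. Fix such an $x_0$.

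We choose $j_1<j_2<\cdots$ inductively with $2^{j_\nu}x_0\in E_\nu$, and put
\[
f_\nu=2^{-\nu}u_\nu(2^{j_\nu}(\cdot-x_0)).
\]
Then $|(q_{j_\nu}f_\nu)(x_0)|=2^{-\nu}|T_{u_\nu}(2^{j_\nu}x_0)|>\nu$. As $j_\nu\to\infty$, the function $f_\nu$ tends to $0$ in every $L^p$ with $p<\infty$. Moreover, each functional $h\mapsto(q_jh)(x_0)$ is continuous on $L^2$. We can therefore take $j_\nu$ so large that
\[
\supp f_\nu\subset B(x_0,2^{-\nu}),\qquad\|f_\nu\|_{L^{\nu+1}}\leq2^{-\nu},\qquad|(q_{j_\mu}f_\nu)(x_0)|\leq2^{-\nu}\quad(\mu<\nu).
\]
Next choose signs $s_\nu=\pm1$ successively so that $|\sum_{\mu\leq\nu}s_\mu(q_{j_\nu}f_\mu)(x_0)|>\nu$.

The series $f=\sum s_\nu f_\nu$ converges in every $L^p$ with $p<\infty$, and it is locally finite off $x_0$. Its sum has compact support and satisfies $|(q_{j_\nu}f)(x_0)|\geq\nu-1$. Finally, each $f_\nu$ vanishes near $x_0$. By \eqref{ubound}, for every $\nu_0$,
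\[
\limsup_{\varepsilon\to0^+}\|f(x_0+\varepsilon\,\cdot)\|_{r,1}\leq2^{n+r+1}\sum_{\nu>\nu_0}2^{-\nu}.
\]
So $f$ has the point value $0$ of order $\leq r$ at $x_0$.
\end{proof}

The estimate \eqref{offdiag} by itself allows a singularity at $y=x$. The reproducing property rules it out.

\begin{lemma}\label{diag}
If \eqref{offdiag} holds for a.e.\ $x$, then
\begin{equation}\label{full}
\esssup_{x\in\R^n}\|(\partial^\alpha K_x)(x+\cdot)\|_{Y_{|\alpha|}}<\infty\quad\text{for each }|\alpha|\leq r.
\end{equation}
\end{lemma}

\begin{proof}
We first prove the Bernstein inequality
\begin{equation}\label{bern}
\|\partial^\alpha g\|_\infty\leq C\|g\|_2,\qquad g\in V_0,\ |\alpha|\leq r.
\end{equation}
Since $\sigma$ is periodic and locally integrable, there is $\delta>0$ such that $\int_B\sigma\leq1/2$ for every ball $B=B(z,2\delta)$. For $g\in V_0$ we have $g(x)=(g,K_x)$ a.e., and so $\int_B|g|^2\leq\|g\|_2^2/2$. Thus the positive operator $g\mapsto q_0(1_Bg)$ on $V_0$ has norm at most $1/2$. By the Neumann series, every $g\in V_0$ can be written as
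\[
g=v-q_0(1_Bv)=q_0(1_{\R^n\setminus B}\,v),\qquad v\in V_0,\quad\|v\|_2\leq2\|g\|_2.
\]

Let $\psi\in\cD(B(z,\delta))$. By \eqref{offdiag}, for a.e.\ $x\notin B$,
\[
|(q_0\partial^\alpha\psi)(x)|=|(\psi,\partial^\alpha K_x)|\leq C\|\psi\|_1|x-z|^{-n-|\alpha|}.
\]
The right-hand side is square integrable outside $B$. Hence
\[
|(\partial^\alpha\psi,g)|=|(q_0\partial^\alpha\psi,1_{\R^n\setminus B}\,v)|\leq C\|\psi\|_1\|g\|_2,
\]
with $C$ independent of $z$. This proves \eqref{bern}.

Apply \eqref{bern} with $\alpha=0$ to a countable dense subset of $V_0$. For a.e.\ $x$ we get $|(g,K_x)|\leq C\|g\|_2$ for all $g$ in this subset, and so $\|K_x\|_2\leq C$. Now \eqref{bern} with $g=K_x$ gives $\|\partial^\alpha K_x\|_\infty\leq C$. Together with \eqref{offdiag} and \eqref{dyadic}, this yields \eqref{full}.
\end{proof}

In \eqref{full} the function $K_x$ itself is only known to lie in $Y_0$, while the generators must lie in $Y_r$. The last step supplies the missing decay.

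\begin{proposition}\label{build}
Let $r\in\N\cup\{\infty\}$. If \eqref{full} holds, then the MRA is $r$-admissible.
\end{proposition}

\begin{proof}
We verify the hypothesis of Lemma \ref{local} at each $\xi_0\in\T^n$.

\emph{Case 1: $\xi_0\neq0$.} By \eqref{kernel} and orthonormality,
\[
\int_Q(K_x,K_x(\cdot-m))\,dx=\int_Q\sum_l\overline{\phi(x-l)}\phi(x+m-l)\,dx=\delta_{m,0}.
\]
By \eqref{full} and Lemma \ref{algebra}, the Fourier coefficients of $[K_x,K_x]$ are bounded in $\ell^1$, uniformly for a.e.\ $x\in Q$. We may therefore integrate the Fourier series term by term, and we obtain
\[
\int_Q[K_x,K_x](\xi)\,dx=1\qquad\text{for \emph{every} }\xi\in\T^n.
\]
So there is $x$ such that $[K_x,K_x](\xi_0)>0$ and $\partial^\alpha K_x\in Y_{|\alpha|}$ for all $|\alpha|\leq r$.

Take $\chi\in C^\infty(\T^n)$ vanishing near $0$ with $\chi(\xi_0)=1$, and let $g=\chi(D)K_x\in V_0$. Then $[g,g](\xi_0)>0$, and $\partial^\alpha g\in Y_{|\alpha|}$ for $|\alpha|\leq r$. Since $\hat g$ vanishes near $0$, we can choose $\eta$ in Lemma \ref{taylor} with $\eta*g=0$. Hence $g\in\cB^r$.

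\emph{Case 2: $\xi_0=0$.} Take $\eta\in\cS$ with $\supp\hat\eta\subset(-\pi,\pi)^n$ and $\hat\eta=1$ on a ball $U$ centered at $0$. Let
\[
h=q_0\eta=\int\eta(x)K_x\,dx.
\]
By \eqref{full}, \eqref{transl}, and Minkowski's inequality, $\partial^\alpha h\in Y_{|\alpha|}$ for $|\alpha|\leq r$. Lemma \ref{taylor} gives $v=h-\eta*h\in\cB^r$. From $\hat h=[\eta,\phi]\hat\phi$ we get
\begin{equation}\label{hhat}
\hat h(\xi+2\pi k)=\overline{\hat\phi(\xi)}\,\hat\phi(\xi+2\pi k)\qquad\text{for a.e. }\xi\in U,\ k\in\Z^n.
\end{equation}
As $h\in L^1$, the function $c=\hat h|_U$ is continuous, and it equals $|\hat\phi|^2$ a.e.\ on $U$. For $j\geq0$,
\[
\|q_j\eta\|_2^2=(2\pi)^{-n}\int|\hat\eta(\xi)|^2|\hat\phi(2^{-j}\xi)|^2d\xi.
\]
The left side tends to $\|\eta\|_2^2$ and the right side to $c(0)\|\eta\|_2^2$. So $c(0)=1$, and after shrinking $U$ we have $3/4\leq c\leq1$ on $U$.

The key point is that $c$ solves a quadratic equation with coefficients in $\cA_r$. Indeed, $\hat v=0$ on $U$ and $\hat v=\hat h$ on $U+2\pi k$ for $k\neq0$. Hence \eqref{hhat} and $[\phi,\phi]=1$ give
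\[
[h,h]=c\quad\text{and}\quad[v,v]=c(1-c)\qquad\text{on }U,
\]
and $[v,v]\in\cA_r$ by Lemma \ref{algebra}. Choose $\chi,\chi_1\in C^\infty(\T^n)$ supported in $U+2\pi\Z^n$, with values in $[0,1]$, such that $\chi(0)=1$ and $\chi_1=1$ on $\supp\chi$. Then $0\leq4\chi_1[v,v]\leq3/4$ on $\T^n$. Lemma \ref{algebra} shows that
\[
c_1=\tfrac12\Big(1+\sqrt{1-4\chi_1[v,v]}\Big)\in\cA_r,
\]
and $c_1=c$ on $U\cap\supp\chi$. Since $\hat\eta$ vanishes on $U+2\pi k$ for $k\neq0$, it follows that $\chi\hat\eta\hat h=\chi c_1\hat\eta$ on $\R^n$. Consequently,
\[
g:=\chi(D)h=\chi(D)v+(\chi c_1)(D)\eta\in\cB^r.
\]
Finally, $g\in V_0$ and $[g,g](0)=c(0)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}{\rm(b)}]
Suppose that the conclusion of (b) fails for $r$. Then it fails for every finite order $s\leq r$. Proposition \ref{hump} and Lemma \ref{diag}, applied to these orders, give \eqref{full}. By Proposition \ref{build}, the MRA is $r$-admissible.
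\end{proof}

Since \eqref{major} implies \eqref{full}, we also obtain a criterion that can be tested on any given scaling function.

\begin{corollary}
Let $r\in\N$. An MRA is $r$-admissible if and only if its kernel \eqref{kernel} satisfies \eqref{major} for a.e.\ $x$, with some bounded nonincreasing $H$ such that $\int_0^\infty t^{n+r-1}H(t)\,dt<\infty$.
\end{corollary}

The exceptional set in Theorem \ref{main}(b) can be nonempty, even when the kernel is smooth.

\begin{example}\label{exevery}
Let $n=2$. Take a smooth complex-valued $\beta$ supported in $[-4\pi/3,4\pi/3]$, with $\sum_k|\beta(\xi+2\pi k)|^2=1$ and $\beta=\pm2^{-1/2}$ near $\pm\pi$. Then $\hat\phi=\beta\otimes\beta$ defines a scaling function in $\cS$. On four small discs of equal radius centered at $(\pm\pi,\pm\pi)$, the function $\hat\phi$ takes the constant values $\frac12,-\frac12,-\frac12,\frac12$. Replace these values by $2^{-1/2},-2^{-1/2},0,0$.

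This gives another band-limited MRA. It is not $0$-admissible, because the new $|\hat\phi|^2$ has jumps. However,
\[
\hat K_0(\xi)=\hat\phi(\xi)\sum_k\overline{\hat\phi(\xi+2\pi k)}
\]
is unchanged, since it vanishes on the four discs in both cases. So the values $(q_jf)(0)$ are unchanged, and they converge to every distributional point value at $0$.
\end{example}

\section{Point values via multiresolution expansions}\label{conv}

In this section the MRA is $\infty$-admissible. By \eqref{framekernel}, all derivatives of $q_0(x,y)$ decrease rapidly in $|x-y|$. In particular, $q_j$ acts continuously on $\cS$, and $(q_jf,\psi)=(f,q_j\psi)$ for $f\in\cS'$ and $\psi\in\cS$. The following lemma is classical when there is a regular scaling function \cite{Meyer}. We include a proof because there may be none here.

\begin{lemma}\label{poly}
For every polynomial $P$, we have $\int q_0(x,y)P(y)\,dy=P(x)$.
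\end{lemma}

\begin{proof}
The functions $M_\beta(x)=\int q_0(x,y)(y-x)^\beta dy$ are periodic, and $M_0=1$. We show by induction on $d\geq1$ that $M_\beta=0$ for $|\beta|=d$. Take a nonzero $g\in V_0\cap\cS$. For $j\geq0$, Taylor's formula and the induction hypothesis give, uniformly in $x$,
\[
0=2^{jd}(q_jg-g)(x)=\sum_{|\beta|=d}M_\beta(2^jx)\frac{\partial^\beta g(x)}{\beta!}+O(2^{-j}).
\]
Given $x$ and $z$, apply this at points $x_j\to x$ with $2^jx_j\in z+\Z^n$. We obtain $\sum_{|\beta|=d}M_\beta(z)\partial^\beta g/\beta!=0$. So the polynomial $\sum_{|\beta|=d}M_\beta(z)\xi^\beta/\beta!$ vanishes on the nonempty open set $\{\hat g\neq0\}$, and its coefficients are zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{char}]
By \eqref{one} we may assume $\gamma=0$.

Suppose first that $f(x_0)=0$ distributionally. Then \eqref{master} holds with some finite $r$, with $w(R)=CR^d$ for some $d\in\N$, and with a rapidly decreasing $H$. Let $N=n+r+d+1$. Since $H((2^{k-1}-1-|z|)_+)\leq C2^{-kN}(1+|z|)^N$, we get
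\[
\sup_z\frac{|(q_jf)(x_0+2^{-j}z)|}{(1+|z|)^N}\leq C\sum_{k\geq0}2^{-k}\epsilon_{j,k}\longrightarrow0.
\]
This is \eqref{weighted} with exponent $N$.

Conversely, assume \eqref{weighted}, and denote the supremum there by $\delta_j$. Fix $\varphi\in\cD$. For small $\varepsilon>0$, choose $j$ with $2^{-j-1}<\varepsilon\leq2^{-j}$, and put
\[
\psi(x)=\varepsilon^{-n}\varphi((x-x_0)/\varepsilon),\qquad\rho(x)=1+2^j|x-x_0|.
\]
The constants below do not depend on $\varepsilon$. Let $N\geq1$, and let $P_x$ be the Taylor polynomial of $\psi$ at $x$ of degree $N-1$. The derivatives of $\psi$ of order $N$ are $O(2^{j(n+N)}\rho^{-N})$. Hence
\[
|\psi(y)-P_x(y)|\leq C_N2^{j(n+N)}|x-y|^N(1+2^j|x-y|)^N\rho(x)^{-N}.
\]
For $|\alpha|<N$, Lemma \ref{poly} gives
\[
\partial^\alpha(q_l\psi-\psi)(x)=\int\partial_x^\alpha q_l(x,y)\,(\psi(y)-P_x(y))\,dy.
\]
It follows that
\begin{equation}\label{jackson}
|\partial^\alpha(q_l\psi-\psi)(x)|\leq C_N2^{jn}\,2^{l|\alpha|}\,2^{(j-l)N}\rho(x)^{-N},\qquad l\geq j.
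\end{equation}
In particular, $q_l\psi\to\psi$ in $\cS$ as $l\to\infty$. Since $q_{l+1}-q_l=q_{l+1}(I-q_l)$, telescoping gives
\[
(f,\psi)=(q_jf,\psi)+\sum_{l\geq j}(q_{l+1}f,\psi-q_l\psi).
\]
For $l\geq j$ we have $|q_lf|\leq\delta_l2^{(l-j)k}\rho^k$. Using \eqref{jackson} with $\alpha=0$ and $N=k+n+1$, we conclude that
\[
|(f(x_0+\varepsilon\,\cdot),\varphi)|=|(f,\psi)|\leq C\delta_j+C\sum_{l\geq j}2^{(j-l)(n+1)}\delta_{l+1}\leq C\sup_{l\geq j}\delta_l.
\]
The last expression tends to $0$ as $\varepsilon\to0^+$. So $f(x_0)=0$ distributionally.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bayart} F. Bayart, \emph{Convergence and divergence of wavelet series: multifractal aspects}, arXiv:1801.06336.

\bibitem{BLT} E. S. Belinskii, E. R. Liflyand, R. M. Trigub, \emph{The Banach algebra $A^*$ and its properties}, J. Fourier Anal. Appl. 3 (1997), 103--129.

\bibitem{EJ} C. Esser, S. Jaffard, \emph{Divergence of wavelet series: A multifractal analysis}, arXiv:1701.02982.

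\bibitem{Faddeev} D. K. Faddeev, \emph{On the representation of summable functions by singular integrals at Lebesgue points} (Russian), Mat. Sb. 1(43) (1936), 351--368.

\bibitem{FW} H. G. Feichtinger, F. Weisz, \emph{Wiener amalgams and pointwise summability of Fourier transforms and Fourier series}, Math. Proc. Cambridge Philos. Soc. 140 (2006), 509--536.

\bibitem{KKR} S. E. Kelly, M. A. Kon, L. A. Raphael, \emph{Local convergence for wavelet expansions}, J. Funct. Anal. 126 (1994), 102--138; announced in Bull. Amer. Math. Soc. 30 (1994), 87--94.

\bibitem{KV} S. Kostadinova, J. Vindas, \emph{Multiresolution expansions of distributions: Pointwise convergence and quasiasymptotic behavior}, arXiv:1407.1390.

\bibitem{Kuchment} P. Kuchment, \emph{Tight frames of exponentially decaying Wannier functions}, J. Phys. A 42 (2009), 025203.

\bibitem{LR} P. G. Lemari\'e-Rieusset, \emph{Projecteurs invariants, matrices de dilatation, ondelettes et analyses multi-r\'esolutions}, Rev. Mat. Iberoamericana 10 (1994), 283--347.

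\bibitem{Loj} S. \L ojasiewicz, \emph{Sur la fixation des variables dans une distribution}, Studia Math. 17 (1958), 1--64.

\bibitem{Meyer} Y. Meyer, \emph{Wavelets and operators}, Cambridge University Press, 1992.

\bibitem{Meyer2} Y. Meyer, \emph{Wavelets, vibrations and scalings}, American Mathematical Society, 1998.

\bibitem{Nenciu} G. Nenciu, \emph{Existence of the exponentially localised Wannier functions}, Comm. Math. Phys. 91 (1983), 81--85.

\bibitem{PR} J. A. Packer, M. A. Rieffel, \emph{Projective multi-resolution analyses for $L^2(\R^2)$}, J. Fourier Anal. Appl. 10 (2004), 439--464.

\bibitem{Panati} G. Panati, \emph{Triviality of Bloch and Bloch--Dirac bundles}, Ann. Henri Poincar\'e 8 (2007), 995--1011.

\bibitem{PRTV} S. Pilipovi\'c, D. Raki\'c, N. Teofanov, J. Vindas, \emph{Multiresolution expansions and wavelets in Gelfand--Shilov spaces}, arXiv:1906.09946.

\bibitem{SV} K. Saneva, J. Vindas, \emph{Wavelet expansions and asymptotic behavior of distributions}, J. Math. Anal. Appl. 370 (2010), 543--554.

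\bibitem{SP} B. K. Sohn, D. H. Pahk, \emph{Pointwise convergence of wavelet expansion of ${\mathcal K^r_M}'(\R)$}, Bull. Korean Math. Soc. 38 (2001), 81--91.

\bibitem{Walter} G. G. Walter, \emph{Pointwise convergence of wavelet expansions}, J. Approx. Theory 80 (1995), 108--118.

\bibitem{Zayed} A. I. Zayed, \emph{Pointwise convergence of a class of non-orthogonal wavelet expansions}, Proc. Amer. Math. Soc. 128 (2000), 3629--3637.

\end{thebibliography}

\end{document}
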